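\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\g}{{\bf g}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cM}{{\cal M}}
\newcommand{\statement}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Uniqueness of the bihamiltonian structure\\[4pt]
of the classical superstring in $AdS_5\times S^5$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
The canonical Poisson bracket of the superstring in $AdS_5\times S^5$ is known
to split into three compatible brackets, of boost weights $2$, $0$ and $-2$.
We prove that every local bracket of the currents which respects the gauge
symmetries is a linear combination of these three. We make no ansatz for the
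bracket, put no bound on its order, and do not assume the Jacobi identity.
We also find all the conserved pseudodifferential brackets on the light cone.
In both classes the boost-invariant bracket is unique up to a factor.
\end{abstract}
\end{titlepage}

\section{Introduction}
The equations of motion of the superstring in $AdS_5\times S^5$ \cite{MT} can be
written as a zero curvature condition for the currents \cite{BPR}. They do not
determine the Poisson bracket of the currents. Mikhailov \cite{M} showed that the
canonical bracket on the light cone decomposes under a hidden boost symmetry as
\begin{equation}\label{three}
\theta^{can}=\theta^{[2]}+\theta^{[0]}+\theta^{[-2]}
\end{equation}
and that the three terms are compatible Poisson brackets. Other combinations of
these terms describe other theories with the same equations for the currents. The
middle term gives the Pohlmeyer reduced model \cite{GT,MS,S,DMV1}, and changing its
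coefficient gives the $\eta$- and $\lambda$-deformations \cite{DMV2,HMS}.
A fourth local bracket would be a new theory of this kind. It is therefore natural
to ask whether the list (\ref{three}) is complete.

{\bf What we will show.}
The three brackets have equal-time versions, which we denote by the same symbols.
They are local: the bracket of two currents is a finite sum of derivatives of
$\delta(\sigma-\sigma')$, with coefficients depending on the currents and their
derivatives. We call a bracket projectible if it descends to the quotient by the
gauge symmetries. These are the local $\g_{\bar 0}$ rotations, the
$\kappa$-symmetries and the reparametrizations, so they include the time evolution.

\statement{Theorem 1}{Every projectible local skew-symmetric bracket of the currents
coincides, on the gauge invariant quantities, with a unique linear combination of
$\theta^{[2]}$, $\theta^{[0]}$ and $\theta^{[-2]}$ with constant coefficients.}

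\noindent
In particular every such bracket satisfies the Jacobi identity, and any two of them are
compatible. The precise definitions are in Section \ref{sec:general}. As in \cite{M},
the fields are the currents, so the string is taken modulo the global symmetries, and
the sphere components of $J_{\bar 2\pm}$ are assumed to be nonzero. The theorem is a
statement about differential operators and does not depend on boundary conditions.

On the light cone $\theta^{[-2]}$ is nonlocal, so there it is natural to allow
arbitrary pseudodifferential operators. Put $N=\theta^{[0]}(\theta^{[2]})^{-1}$.

\statement{Theorem 2}{In the Pohlmeyer gauge, the skew-symmetric pseudodifferential
operators in $\partial_+$ which are preserved, as bivectors, by the evolution in $\tau^-$
are exactly the series $\sum_{k\ge k_0}c_kN^k\theta^{[0]}$ with constant $c_k$.}

\noindent
Thus there is one conserved bracket of each even boost weight, up to a factor, and
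none of any other weight.

{\bf Earlier work.}
Schmidtt \cite{S} extended (\ref{three}) to an infinite recursive family of light-cone
brackets. Theorem 2 says that the recursion produces all of them. The equal-time bracket
was put in the $R$-matrix form in \cite{Magro,V}, and the equal-time version of
$\theta^{[0]}$ was found in \cite{DMV1}. The result closest to Theorem 1 is due to Delduc,
Magro and Vicedo (Section 3.1 of \cite{DMV2}, based on \cite{RS}). They assume that the
bracket is given by the standard $R$-matrix and some twist function. They observe that the
inverse of the twist function must then be a combination of $z^4$, $1$ and $z^{-4}$, which
excludes a second deformation parameter within that framework. Theorem 1 removes the
assumption: the $R$-matrix form follows from locality and gauge invariance.

Several of our tools are borrowed. Projectible bivectors are taken from \cite{LS}.
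The dressing of Section \ref{sec:dressing} is that of Drinfeld and Sokolov \cite{DS};
see \cite{S} for the superstring. The identification of jets with points of a
homogeneous space of a loop group was found, for the affine Toda theories, in \cite{FF,EF}.
Determining a recursion operator from its leading coefficients is the usual method of the
symmetry approach to integrability \cite{HS}. Uniqueness is not a general feature of
integrable systems. The weakly nonlocal recursion operators of KdV have a single generator,
while those of the Landau-Lifshitz equation do not \cite{DemS}.

{\bf Plan of the paper.}
Section \ref{sec:general} contains the definitions. Section \ref{sec:string} reviews the
phase space and the three brackets, and computes their action on the gradient of a Wilson
line. In Section \ref{sec:gauge} we fix the gauge and prove four lemmas about local
functions. Section \ref{sec:linear} solves the linearized equations at large wave number;
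here the fermions play an essential role. Theorem 1 is proved in Section \ref{sec:local}
and Theorem 2 in Section \ref{sec:nonlocal}.

\section{General facts about local brackets and gauge symmetry}
\label{sec:general}
Let $\cP$ be a space of fields depending on $\sigma$. Its gauge transformations are given
by a differential operator $G$, which maps a parameter $\eta$ to a tangent vector $G\eta$.
We call $G\eta$ a {\em gauge vector}; the parameter may depend on the fields. A covector
$\xi$ is {\em invariant} if $G^*\xi=0$. The gradient of a gauge invariant functional is an
example.

\medskip\noindent{\bf Definition.}
A {\em local bivector} $\theta$ is a skew-symmetric differential operator from covectors to
vectors. Its coefficients are functions of the fields and finitely many of their derivatives.
They are polynomial in the fermions, and analytic in the bosons on some connected open gauge
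invariant set. We call $\theta$ {\em trivial}, and write $\theta\simeq0$, if at generic
configurations $\langle\xi',\theta\xi\rangle=0$ for all invariant $\xi,\xi'$ with compact
support. We call $\theta$ {\em projectible} if its Lie derivative along every gauge vector
field is trivial.
\medskip

We will see that for the superstring, at generic configurations, there is a differential
operator $G^-$ with $G^-G=1$. Put
\begin{equation}
\Pi=1-GG^-
\end{equation}
A vector $u$ is a gauge vector if and only if $\Pi u=0$. The covector $\Pi^*\rho$ is invariant
for every $\rho$, and $\Pi^*\xi=\xi$ for invariant $\xi$. Hence
\begin{equation}\label{trivial}
\theta\simeq 0\quad\Longleftrightarrow\quad\Pi\theta\Pi^*=0
\end{equation}
This is the same as $\theta=GS-S^*G^*$ with a differential operator $S$, which is the
equivalence used in \cite{M,LS}. In particular, a trivial bivector maps every invariant
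covector to a gauge vector.

\section{Superstring in $AdS_5\times S^5$}
\label{sec:string}
\subsection{The superalgebra}
Let $\g=psu(2,2|4)=\g_{\bar0}\oplus\g_{\bar1}\oplus\g_{\bar2}\oplus\g_{\bar3}$.
The fields take values in its Grassmann envelope, so $[\,,]$ is an ordinary commutator and
$\str$ is symmetric. The labels $A$ and $S$ will denote the components in $so(2,4)$ and $so(6)$.
A null element of $\g_{\bar2}$ with a nonzero sphere component is conjugate under
$G_0=\exp\g_{\bar0}$ to a multiple of $\Lambda=\Lambda_A+\Lambda_S$. In a suitable basis \cite{GT}
\[
\Lambda_A=\tfrac i2\,\mathrm{diag}(1,1,-1,-1\,|\,0,0,0,0),\qquad
\Lambda_S=\tfrac i2\,\mathrm{diag}(0,0,0,0\,|\,1,1,-1,-1)
\]
Put $a=\ad_\Lambda$, $\g^\perp=\mathrm{Ker}\,a$ and $\g^\parallel=\mathrm{Im}\,a$.
We need four facts.

(i) The eigenvalues of $a$ are $0$ and $\pm i$. The eigenspaces $V_\pm\subset\g^{\bf C}$ with
the eigenvalues $\pm i$ are abelian, of dimension $(8|8)$. Hence $a^2=-1$ on $\g^\parallel$ and
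$[\g^\parallel,\g^\parallel]\subset\g^\perp$.

(ii) The space $\g^\perp_{\bar2}$ is spanned by $\Lambda_A$ and $\Lambda_S$. The operator
$\ad_{\Lambda_S}$ vanishes on the even part of $\g^\perp$ and is invertible on the odd part of $\g$.

(iii) Let $V_-^{ev}$ be the even part of $V_-$. Then
\begin{equation}\label{span}
\g^{\bf C}=V_++[V_-^{ev},V_+]+[V_-^{ev},[V_-^{ev},V_+]]
\end{equation}

(iv) An even linear operator on $V_+$ commuting with the action of $\g^\perp_{\bar1}$ is a scalar.

Facts (i) and (ii) are read off from the matrices. The right hand side of (\ref{span}) is a
module over the even subalgebra. It meets each of the four inequivalent irreducible summands
$({\bf15},{\bf1})$, $({\bf1},{\bf15})$, $({\bf4},\bar{\bf4})$, $(\bar{\bf4},{\bf4})$, which gives (iii).

For (iv), note that $\ad_{\Lambda_S}$ maps $\g^\perp_{\bar1}$ isomorphically onto
$\g^\perp_{\bar3}$, so both have dimension $8$. The anticommutator of two generators
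$e,e'\in\g^\perp_{\bar1}$ lies in $\g^\perp_{\bar2}$ and is orthogonal to the null vector $\Lambda$.
Therefore it equals $B(e,e')\Lambda$. Pairing with $\Lambda_S$ shows that $B(e,e')$ is
proportional to $\str([\Lambda_S,e]e')$, which is nondegenerate. Since $\Lambda$ acts on $V_+$
as $i$, the space $V_+$ is a 16-dimensional module over the complex Clifford algebra with 8
generators. Such a module is irreducible.

\subsection{Phase space and gauge transformations}
Let $\hat\g=\bigoplus_kz^k\g_{\bar k}$ be the twisted loop algebra, and put $w=z^4$.
For $y=\sum z^ky_k$ we write $y_{<0}$, $y_{\le0}$, etc.\ for the sum of the terms with the
indicated degrees. The pairing is $\langle\xi,u\rangle=\int d\sigma\sum_k\str(\xi_{-k}u_k)$.

The Cauchy data of the currents form the spatial component of the Lax connection:
\[
L=\sum_{k=-2}^2z^kL_k
=z^{-2}J_{\bar2+}+z^{-1}J_{\bar3\sigma}+J_{\bar0\sigma}+zJ_{\bar1\sigma}-z^2J_{\bar2-},
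\qquad\nabla=\partial_\sigma+\ad_L
\]
The space $\cP$ consists of those $L$ for which $L_{-2}$ and $-L_2$ are conjugate to positive
multiples of $\Lambda$. This is an open part of the Virasoro surface $\str L_{\pm2}^2=0$, which is
the constraint surface of the Hamiltonian formalism \cite{Magro,DMV1}. The gauge vectors are
\begin{equation}\label{gauge}
G\eta=\nabla\eta,\qquad
\eta=\epsilon^+L_{<0}+z^{-1}\kappa_{\bar3}+\eta_0+z\kappa_{\bar1}+\epsilon^-L_{>0}
\end{equation}
where $\epsilon^\pm$ are functions, $\eta_0\in\g_{\bar0}$ and
$[L_{-2},\kappa_{\bar3}]=[L_2,\kappa_{\bar1}]=0$.

A covector is represented by $\xi\in\hat\g$. Only the components $\xi_{-2},\dots,\xi_2$ matter,
and $\xi_{\pm2}$ is defined modulo $L_{\mp2}$. With $E=\nabla\xi$, the covector is invariant when
\begin{equation}\label{invariant}
E_0=0,\qquad E_{\pm1}\in\mathrm{Im}\,\ad_{L_{\mp2}},\qquad
\str(L_{\mp2}E_{\pm2}+L_{\mp1}E_{\pm1})=0
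\end{equation}

\subsection{The three brackets}
\label{sec:three}
This subsection puts the known brackets \cite{V,DMV1,DMV2} in the form which we need. Let
\begin{equation}\label{f}
f=c_{-1}w^{-1}+c_0+c_1w
\end{equation}
The operator
\begin{equation}\label{P}
P_f\,\xi=\nabla(f\xi)_{<0}-f(\nabla\xi)_{\le0}=-\nabla(f\xi)_{\ge0}+f(\nabla\xi)_{>0}
\end{equation}
is a Poisson bivector on the space of all $\hat\g$-valued connections \cite{RS}. It is the
Lie-Poisson bracket of the $R$-matrix $\xi\mapsto(f\xi)_{<0}-(f\xi)_{\ge0}$.

Let $\xi$ be an invariant covector on $\cP$. By (\ref{invariant}) we can choose the components
$\xi_{\pm3}$ so that $E_{-1}=E_0=E_1=0$. Call this representative $\hat\xi$. The two expressions
in (\ref{P}) show that $u=P_f\hat\xi$ has degrees between $-2$ and $2$. They also show that
$\str(L_{\pm2}u_{\pm2})$ is proportional to $\str(L_{\pm2}E_{\mp2})=0$. So $u$ is tangent to
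$\cP$, and we put
\[
\theta_f\,\xi=P_f\,\hat\xi
\]
The map $\xi\mapsto\hat\xi$ extends to all covectors as a differential operator. Then
$\langle\hat\xi',P_f\hat\xi\rangle$ defines $\theta_f$ as a local bivector.

For a gauge parameter $\eta$, the elements $w\eta_{<0}$ and $w^{-1}\eta_{\ge0}$ are conormal to
$\cP$, and (\ref{P}) gives
\begin{equation}\label{conormal}
P_f(w\eta_{<0})=c_{-1}\nabla\eta_{<0},\qquad
P_f(w^{-1}\eta_{\ge0})=-c_1\nabla\eta_{\ge0}
\end{equation}
Also $P_f$ kills the terms of degree $\ge4$ or $\le-5$. Two choices of $\hat\xi$ differ only by
terms of these kinds, so the choice changes $\theta_f\xi$ by a gauge vector.

When $c_{\pm1}\ne0$, Eq.~(\ref{conormal}) shows that every gauge vector field is the
Hamiltonian vector field of a functional vanishing on $\cP$. Such a field preserves $P_f$ and
$\cP$. These data determine $\theta_f$ on the invariant covectors, which are exactly the
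covectors having a representative mapped by $P_f$ to a tangent vector. Thus $\theta_f$ is
projectible, and by linearity this holds for all $f$ in (\ref{f}). The Jacobi identity is
inherited from $P_f$. Indeed, an invariant functional can be extended off $\cP$ with the gradient
$\hat\xi$, and then its Hamiltonian vector field is tangent to $\cP$.

To compare with \cite{M}, replace the slice by a characteristic, so that $L_1=L_2=0$. Put
$D=\partial_++\ad_{L_0}$, $a_{\bar3}=\ad_{L_{-1}}$ and $a_{\bar2}=\ad_{L_{-2}}$. Then (\ref{P}) gives
\begin{align*}
\langle\xi',\theta_1\xi\rangle&=\int\str\left(\xi_0'D\xi_0-\xi_1'a_{\bar2}\xi_1\right)\\
\langle\xi',\theta_{1/w}\xi\rangle&=\int\str\left(\xi_2'D\xi_2+
(D\xi_1'+a_{\bar3}\xi_2')\,a_{\bar2}^{-1}(D\xi_1+a_{\bar3}\xi_2)\right)
\end{align*}
These are $\frac12\theta^{[0]}$ and $-\theta^{[2]}$ of \cite{M}. Accordingly we write
\[
\theta^{[2]}=-\theta_{1/w},\qquad\theta^{[0]}=2\theta_1,\qquad\theta^{[-2]}=-\theta_w
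\]
The canonical bracket has $f=-(1-w)^2/w$. The boosts act on $\cP$ by rescaling $z$.

\subsection{Flat sections}
A {\em flat section} is a formal series $x=\sum_{k\in{\bf Z}}z^kx_k$, $x_k\in\g_{\bar k}$, which is
covariantly constant for the Lax connection. In particular
\begin{equation}\label{flat}
\partial_\sigma x_k=-\sum_j[L_j,x_{k-j}]
\end{equation}
It defines a covector $\xi_x=\langle x,\cdot\,\rangle$, which is invariant, and a vector
\[
v_x=\nabla x_{\le0}=-\nabla x_{>0}
\]
For $\hat\xi_x$ we can take the part of $x$ of degrees from $-3$ to $3$. The remaining terms of $x$
are mapped by $P_f$ to a gauge vector, and $P_fx=\nabla(fx)_{<0}$. Therefore
\begin{equation}\label{eigen}
\theta_f\,\xi_x=v_{fx}+\mbox{gauge vector}
\end{equation}

The main example comes from a $\g^{\bf C}$-valued function $X$ which is covariantly constant for
the Lax connection at a fixed value $z=\zeta$:
\begin{equation}\label{wilson}
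x_k=\zeta^{-k}X_{\bar k},\qquad wx=\zeta^4x
\end{equation}
Then $\xi_x$ is the gradient of a Wilson line, and $v_x$ is a dressing transformation.

Using (\ref{flat}), any differential expression linear in $x$ can be written as a finite sum
$\sum\str(b_kx_k)$. On the sections (\ref{wilson}) it becomes $\str(b(\zeta)X)$ with the Laurent
polynomial $b(\zeta)=\sum\zeta^{-k}b_k$. Hence {\em a linear differential identity which holds for
all the sections (\ref{wilson}) holds for all flat sections.}

Our aim is to show that every projectible local bivector satisfies (\ref{eigen}) with some $f$ of
the form (\ref{f}).

\section{The Pohlmeyer gauge and local functions}
\label{sec:gauge}
\subsection{The gauge slice}
\label{sec:slice}
Locally on the worldsheet every configuration can be brought to the Pohlmeyer gauge \cite{GT,MS}.
With $\partial_\sigma=\partial_+-\partial_-$ and $L=L_+-L_-$ it reads
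\begin{equation}\label{slice}
L_+=A+z^{-1}\psi+z^{-2}\Lambda,\qquad L_-=z\chi+z^2n,\qquad
A=q+\tfrac12[\psi,a^{-1}\psi]
\end{equation}
Here $q\in\g^\parallel_{\bar0}$, $\psi\in\g^\parallel_{\bar3}$, the element $n$ is conjugate to
$\Lambda$, and $\chi\in[n,\g_{\bar3}]$. We call this subset of $\cP$ the {\em gauge slice}.
Put $\nabla_\pm=\partial_\pm+\ad_{L_\pm}$ and $D_+=\partial_++\ad_A$. The zero curvature equations are
\begin{align}
&\partial_-\psi=a\chi,&&\partial_-q=an+[\psi,\chi^\perp]\label{eomR}\\
&D_+\chi=[n,\psi],&&D_+n=0\label{eomL}
\end{align}
They describe the flow of the gauge vector field $T$ given by $\partial_\tau L=\nabla L_\tau$, where
$\partial_\tau=\partial_++\partial_-$ and $L_\tau=L_{\le0}-L_{>0}$. This flow preserves the slice.

Consider the variation of the gauge conditions under (\ref{gauge}). The condition on $L_{-2}$
involves $a\eta_0^\parallel$ and $\partial_\sigma\epsilon^+$. Those on $L_{-1}$, $L_2$, $L_1$ and $L_0$
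involve, in turn, the new derivatives $\partial_\sigma\kappa_{\bar3}$, $\partial_\sigma\epsilon^-$,
$\partial_\sigma\kappa_{\bar1}$ and $\partial_\sigma\eta_0^\perp$. So the requirement that
$u-\nabla\eta$ be tangent to the slice determines $\eta_0^\parallel$ algebraically. For the remaining
parameters $\tilde\eta$ it is a system with local coefficients of the form
\begin{equation}\label{restore}
(\partial_\sigma+M)\,\tilde\eta=\mbox{expression linear in }u
\end{equation}

The derivatives $\partial_+^jq$, $\partial_+^j\psi$ will be called the {\em right variables}, and the
$\partial_-$-jets of the pair $(n,\chi)$ the {\em left variables}. By (\ref{eomR}), (\ref{eomL}) they
are related to the $\partial_\sigma$-jets of the Cauchy data by a triangular change of variables, so
they are independent coordinates. Let $\cA$ be the algebra of complex functions of finitely many of
them, polynomial in the fermions and meromorphic in the bosons near a given point. With the fermions
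set to zero, $\cA$ becomes a field.

\subsection{Dressing coordinates}
\label{sec:dressing}
There is a unique $\Phi=\exp\sum_{k\ge1}z^k\varphi_k$, with $\varphi_k\in\g_{\bar k}^\parallel$, such that
\begin{equation}\label{dressing}
\Phi^{-1}(\partial_++L_+)\Phi=\partial_++z^{-2}\Lambda+h_+,\qquad
\Phi^{-1}(\partial_-+L_-)\Phi=\partial_-+h_-
\end{equation}
where $h_\pm$ are power series in $z$ with values in $\g^\perp$, and $h_-=O(z)$.
Indeed, the $\g^\parallel$ part of the first equation at the order $z^{k-2}$ determines $a\varphi_k$.
The zero curvature equation then gives
$(\partial_++z^{-2}a+\ad_{h_+})h_-^\parallel=0$, and its lowest order forces $h_-^\parallel=0$.

Give $\partial_+^j\psi$ the weight $2j+1$ and $\partial_+^jq$ the weight $2j+2$. Then $\varphi_k$ is a
polynomial of weight $k$ in the right variables, and
\[
\varphi_{2j+1}=(-a^{-1})^{j+1}\partial_+^j\psi+\dots,\qquad
\varphi_{2j+2}=(-a^{-1})^{j+1}\partial_+^jq+\dots
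\]
where the dots are nonlinear. Thus {\em the $\varphi_k$ can be used as coordinates in place of the
right variables.} They are also coordinates on the homogeneous space
$\exp\hat\g_{>0}/\exp\hat\g^\perp_{>0}$. Let $W_y$ be the vector field of the left action of
$y\in\hat\g_{>0}$ on this space. The second equation in (\ref{dressing}) says that
$\partial_-\Phi=-L_-\Phi+\Phi h_-$. So on the functions of the right variables
\begin{equation}\label{leftaction}
\partial_-=-W_{z\chi+z^2n}
\end{equation}

\statement{Lemma 1}{Let $F\in\cA$ and $\partial_-F=\ell(\chi^\perp)$, where $\ell$ is a linear form with
constant coefficients. Then $F$ is constant and $\ell=0$.}

\noindent
Suppose that $F$ depends on left variables, of the highest order $j\ge0$. Then $\partial_-F$ depends on
those of order $j+1$, because (\ref{leftaction}) contains no derivatives of $n$ and $\chi$. This is
impossible, so $F$ depends only on the right variables.

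The components of $n$ and $\chi$ are linearly independent functions. Indeed, $n$ runs over an open part
of the product of a hyperboloid and a sphere, which spans $\g_{\bar2}$. An element of $\g_{\bar3}$
orthogonal to all the $\chi$ commutes with all the $n$, hence with $\Lambda_S$, and vanishes by (ii).

Now (\ref{leftaction}) gives $W_yF=0$ for $y\in z\g^\parallel_{\bar1}\oplus z^2\g_{\bar2}$. Taking repeated
commutators with $W_{z^2\Lambda}$ we get $W_{z^ke}F=0$ for all $k\ge1$ and $e\in\g_{\bar k}^\parallel$.
The field $W_{z^ke}$ shifts $\varphi_k$ by $e$ and does not move $\varphi_l$ with $l<k$. So there is no last
$\varphi_k$ on which $F$ depends, and $F$ is constant. Then $\ell(\chi^\perp)=0$, and $\ell=0$ by the linear
independence. \hfill$\Box$

\statement{Lemma 2}{Let $b(z)$ be a $\g^{\bf C}$-valued Laurent series whose coefficients lie in $\cA$ and
all depend on the same finite set of variables. If $\str(b\,\Phi Y\Phi^{-1})=0$ for all $Y\in V_+$, then $b=0$.
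The same holds with the fermionic fields set to zero.}

\noindent
For large even $k$ and $l$ the series $b$ does not depend on $\varphi_k$ and $\varphi_l$. Differentiate the
hypothesis zero, one and two times with respect to these variables, and take the lowest order in $z$. We find that
the lowest coefficient of $b$ is orthogonal to
\[
Y,\qquad[e,Y],\qquad[e,[e',Y]]+[e',[e,Y]]
\]
for all even $e,e'\in\g^\parallel$. Take $e,e'\in V_-^{ev}$, which commute. By (\ref{span}) the lowest coefficient
vanishes. \hfill$\Box$

\subsection{The gauge parameter is a local function of the gauge vector}
The next lemma provides the operator $G^-$ promised in Section \ref{sec:general}.

\statement{Lemma 3}{There is a differential operator with coefficients in $\cA$ which recovers $\eta$ from
$\nabla\eta$, for every $\hat\g$-valued $\eta$ of degrees between $-2$ and $2$.}

\noindent
Split $u=\nabla\eta$ into the part with the degrees between $-2$ and $2$ and the rest:
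\[
u_{in}=\partial_\sigma\eta+K\eta,\qquad u_{out}=C_0\eta
\]
Here $K$ and $C_0$ are matrices over $\cA$. Put $C_{j+1}=\partial_\sigma C_j-C_jK$. Then
$C_{j+1}\eta=\partial_\sigma(C_j\eta)-C_ju_{in}$, so every $C_j\eta$ is a differential expression in $u$.
It is enough to show that, with the fermions set to zero, the $C_j$ have no common kernel. Finitely many of them
then form a matrix with a left inverse, and nilpotent corrections do not destroy this property.

Let $b$ be in the common kernel. Then $\nabla b=\partial_\sigma b+Kb$ is also in it. So $\nabla^jb$ has degrees
$\ge-2$ for all $j$. After the conjugation by $\Phi$, the operator $\nabla$ becomes $z^{-2}a+O(1)$ and preserves
$\g^\parallel$ and $\g^\perp$. If $\Phi^{-1}b\Phi$ had a $\g^\parallel$ component, the order of the pole of
$\nabla^jb$ would grow without bound. Hence $\Phi^{-1}b\Phi$ lies in $\g^\perp$ and is orthogonal to $V_+$.
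By Lemma 2, $b=0$. \hfill$\Box$

\medskip
Composing with a projection onto the parameters (\ref{gauge}) gives $G^-$. The matrices $C_j$ are defined on all of
$\cP$, so $G^-$ also exists at generic points off the slice.

\subsection{Completeness of the flat sections}
\statement{Lemma 4}{Let $B$ be a differential operator on covectors, with coefficients in $\cA$. If $B\xi_x=0$ for all
flat sections $x$, then $B=B'G^*$ with a differential operator $B'$.}

\noindent
For $\xi_{-1}$ and $\xi_{-2}$, let $\parallel$ and $\perp$ refer to $\ad_n$ instead of $a$. Eqs.~(\ref{invariant}) can
be solved for the $\sigma$-derivatives of $\xi_0$, $\xi_{\pm1}^\perp$ and $\str(L_{\mp2}\xi_{\pm2})$. So, modulo operators
$B'G^*$, we may assume that $B$ differentiates only $\xi^\parallel_{\pm1}$ and $\xi^\parallel_{\pm2}$.

Suppose that the highest derivative in $B$ has the order $j\ge1$. By (\ref{flat}), for $k=1,2$:
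\begin{align*}
\partial_\sigma^jx_k^\parallel&=(-a)^jx^\parallel_{k+2j}+\mbox{terms with lower indices}\\
\partial_\sigma^jx_{-k}^\parallel&=(\ad_n)^jx^\parallel_{-k-2j}+\mbox{terms with higher indices}
\end{align*}
Each derivative changes an index by at most $2$. Therefore $x_{\pm(2j+2)}$ enters $B\xi_x$ only through
$\partial_\sigma^j\xi^\parallel_{\pm2}$, and the coefficients of these derivatives vanish. After that $x_{\pm(2j+1)}$ enters
only through $\partial_\sigma^j\xi^\parallel_{\pm1}$, and these coefficients vanish too. So $B$ contains no derivatives.
Since $x_{-2},\dots,x_2$ are independent, $B=0$. \hfill$\Box$

\section{The linearized equations}
\label{sec:linear}
\subsection{Dressing transformations and oscillating expressions}
We denote variations by a dot. For a flat section $x$, the variation $\dot L_\pm=\nabla_\pm x_{\le0}=-\nabla_\pm x_{>0}$
preserves the zero curvature condition. Its components are
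\begin{equation}\label{vx}
\dot\psi=-ax_1,\quad\dot A=-ax_2-[\psi,x_1],\quad
\dot n=[n,x_0],\quad\dot\chi=[\chi,x_0]+[n,x_{-1}]
\end{equation}
They preserve (\ref{slice}). So $v_x$ is tangent to the slice and solves the linearization of (\ref{eomR}), (\ref{eomL}).

We now let $\zeta$ be a formal parameter. Introduce a $V_+$-valued symbol $Y$ with
\[
\partial_+Y=-i\zeta^{-2}Y-[h_+(\zeta),Y],\qquad\partial_-Y=-[h_-(\zeta),Y]
\]
By (\ref{dressing}) these rules are consistent, and $X=\Phi(\zeta)Y\Phi(\zeta)^{-1}$ defines a flat section
(\ref{wilson}). We call it the {\em oscillating section}. An {\em oscillating expression} is a linear function of $Y$ whose
coefficients are Laurent series in $\zeta$ over $\cA$. On such expressions $\partial_-$ does not lower the order in $\zeta$,
while for any matrix $M$ over $\cA$
\begin{equation}\label{inverse}
(\partial_++M)^{-1}=i\zeta^2+O(\zeta^4),\qquad(\partial_\sigma+M)^{-1}=i\zeta^2+O(\zeta^4)
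\end{equation}
The inverses exist as geometric series.

\subsection{All oscillating solutions are dressing transformations}
\statement{Lemma 5}{Let $u$ be a solution of the linearization of (\ref{eomR}), (\ref{eomL}) whose components are
oscillating expressions. Then $u=F(\zeta)v_x$, where $x$ is the oscillating section and $F$ is a Laurent series with
constant coefficients.}

\noindent
Combine $\dot q$ and $\dot\psi$ into one $V_+$-valued quantity, from which both can be recovered:
\[
Z(u)=(1-ia)(\zeta^2\dot q+\zeta\dot\psi)
\]
The linearization of (\ref{eomL}) is
\[
D_+\dot n=-[\dot A,n],\qquad D_+\dot\chi=-[\dot A,\chi]+[\dot n,\psi]+[n,\dot\psi]
\]
By (\ref{inverse}) it determines $\dot n$ and $\dot\chi$. In particular $Z(u)=0$ implies $u=0$.

Let $Z(u)$ start at the order $\zeta^m$. Then $\dot q=O(\zeta^{m-2})$, $\dot\psi=O(\zeta^{m-1})$, and
\[
\dot n=O(\zeta^m),\qquad\dot\chi=-i\zeta^2[\dot q,\chi]+O(\zeta^{m+1})
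\]
Substitute this in the linearization of (\ref{eomR}). Since $a[\dot q,\chi^\parallel]=0$ by (i), we get
\[
\partial_-(\zeta^2\dot q+\zeta\dot\psi)=-\zeta\,[\chi^\perp,\;\zeta\dot\psi-ia\,\zeta^2\dot q\,]+O(\zeta^{m+2})
\]
On $\g^\parallel$ we have $(1-ia)(-ia)=1-ia$. Therefore
\begin{equation}\label{transport}
\partial_-Z(u)=-\zeta\,[\chi^\perp,Z(u)]+O(\zeta^{m+2})
\end{equation}

Eq.~(\ref{vx}) gives $Z(v_x)=-iY+O(\zeta)$, which is an invertible function of $Y$. So we can write
\[
Z(u)=\zeta^m(\rho_0+\zeta\rho_1+\dots)\,Z(v_x)
\]
where the $\rho_j$ are even operators on $V_+$ with entries in $\cA$. Comparing (\ref{transport}) for $u$ and for $v_x$,
we find
\[
\partial_-\rho_0=0,\qquad\partial_-\rho_1=[\rho_0,\ad_{\chi^\perp}]
\]
By Lemma 1 the first equation says that $\rho_0$ is constant. The entries on the right hand side of the second equation are then
linear forms in $\chi^\perp$ with constant coefficients, and by Lemma 1 they vanish. So $\rho_0$ commutes with
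$\g_{\bar1}^\perp$, and by (iv) it is a number.

Now $u-\rho_0\zeta^mv_x$ is again a solution, and its $Z$ starts at a higher order. Repeating the argument we construct
$F$ term by term. \hfill$\Box$

\section{Classification of the local brackets}
\label{sec:local}
Let $\theta$ be a projectible local bivector. A projectible bivector which is trivial on the gauge slice is trivial on the
orbits through it. By analyticity it is therefore enough to work near a generic point of the slice, where the coefficients of
$\theta$ belong to $\cA$.

\subsection{Action on the oscillating section}
The linearized flow of $T$, on vectors which need not be tangent to the slice, is the equation $\cT u=0$ with
\[
\cT u=\partial_\tau u+[L_\tau,u]-\nabla u_\tau,\qquad u_\tau=u_{\le0}-u_{>0}
\]
Since $T$ preserves the slice, $\cT$ preserves tangency to the slice. It also preserves gauge vectors:
\[
\cT\nabla\eta=2\nabla\eta',\qquad\eta'=(\nabla_-\eta)_{\le0}+(\nabla_+\eta)_{>0}
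\]
By (\ref{eomR}), (\ref{eomL}) this $\eta'$ has the form (\ref{gauge}), with $\epsilon^\pm$, $\kappa_{\bar3}$,
$\kappa_{\bar1}$ replaced by $\partial_\mp\epsilon^\pm$, $\partial_-\kappa_{\bar3}$, $D_+\kappa_{\bar1}$.

Let $x$ be the oscillating section. For any $u$, the pairing of $x$ with $\cT u$ is a total derivative, because $x$ is flat.
This means that $\xi_x$ solves the adjoint equation. Hence
\[
\cT(\theta\xi_x)=(\mathrm{Lie}_T\theta)\,\xi_x
\]
The right hand side is a gauge vector, because $\mathrm{Lie}_T\theta$ is trivial.

By (\ref{restore}) and (\ref{inverse}) there is a unique oscillating $\eta$ such that $u=\theta\xi_x-\nabla\eta$ is tangent to the
slice. Then $\cT u$ is a gauge vector tangent to the slice, and by the same uniqueness it vanishes. Lemma 5 now gives
\begin{equation}\label{main}
\Pi\,\theta\,\xi_x=F(\zeta)\,\Pi\,v_x
\end{equation}

For an arbitrary section (\ref{wilson}), a given component of $\Pi\theta\xi_x$ has the form $\str(b_1(\zeta)X)$, and the same
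component of $\Pi v_x$ has the form $\str(b_2(\zeta)X)$. Since $\theta$ and $\Pi$ are local, $b_1$ and $b_2$ are Laurent
polynomials over $\cA$. The coefficients of $F$ are constant, so Lemma 2 applies to $b_1-Fb_2$ and gives
\begin{equation}\label{b}
b_1(\zeta)=F(\zeta)\,b_2(\zeta)
\end{equation}
Thus (\ref{main}) holds for all $X$, and not only for the oscillating one.

\subsection{The multiplier is a Laurent polynomial}
To restrict $F$ we use generic bosonic backgrounds. There is a simple way to see that a vector is not a gauge vector.
Let $I=\str(L_{-2}^SL_2^S)$.

\statement{Lemma 6}{On a generic bosonic background, an $so(6)$-valued gauge vector does not change $I$.}

\noindent
Let the vector be $\nabla\eta$. Then $\nabla\eta^A=0$, and Lemma 3 gives $\eta^A=0$. The same $\epsilon^\pm$ act on $AdS_5$ and on
$S^5$, so $\epsilon^\pm=0$. The bosonic part of $\eta$ is therefore a rotation $\eta_0$, which preserves $I$. \hfill$\Box$

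\medskip
Take any number $\zeta_0\ne0$ and a section (\ref{wilson}) with $\zeta=\zeta_0$ and $X\in so(6)^{\bf C}$. By (\ref{vx}), $v_x$ changes
$I$ by $-\str([\Lambda_S,n]X_{\bar0})$. This is nonzero for a suitable $X$, and then $\Pi v_x\ne0$. So $b_2(\zeta_0)\ne0$ for some
component. Evaluating (\ref{b}) on a fixed background, we see that $F$ is a rational function which is regular at $\zeta_0$.

It follows that $F$ is a Laurent polynomial. Both $b_1$ and $b_2$ belong to the twisted loop algebra, so $F(i\zeta)=F(\zeta)$.
Write $F=f(\zeta^4)$. By the remark after (\ref{wilson}),
\begin{equation}\label{all}
\Pi\,\theta\,\xi_x=\Pi\,v_{fx}\qquad\mbox{for every flat section }x
\end{equation}

\subsection{The poles are at most simple}
The left hand side of (\ref{all}) vanishes whenever $\xi_x=0$. We will use this to bound the degree of $f$.

On a bosonic background $\Lambda_S$ commutes with $h_\pm$, by (ii). Hence
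\[
s=z^2\,\Phi\Lambda_S\Phi^{-1}=z^2\Lambda_S+z^4q^S+O(z^6)
\]
is a flat section. Suppose that the lowest term of $f$ is $c\,w^{-p}$ with $c\neq0$ and $p\ge2$. Take $x=w^{p-1}s$. It starts at the degree
$4p-2\ge6$, so $\xi_x=0$. On the other hand
\[
(fx)_{\le0}=c\,(z^{-2}\Lambda_S+q^S)=c\,L_+^S,\qquad v_{fx}=c\,\nabla L_+^S=c\,\partial_+L^S
\]
This vector translates the sphere part of the solution and leaves the $AdS$ part in place. It changes $I$ by
$c\,\partial_+I=-c\,\str([\Lambda_S,n]q)\ne0$. By Lemma 6 it is not a gauge vector, which contradicts (\ref{all}).

For the other end we interchange the two light-cone directions. After a $G_0$ rotation taking $n$ to $\Lambda$, the dressing of
$L_-$ at $z=\infty$ gives a flat section, which in the original frame is $\bar s=z^{-2}n^S+O(z^{-4})$. Suppose that the highest term of $f$ is
$c\,w^p$ with $p\ge2$. Then $x=w^{1-p}\bar s$ has $\xi_x=0$, while $v_{fx}=-c\,\nabla(z^2n^S)=-c\,\partial_-L^S$. Since
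$\partial_-I\ne0$, we get the same contradiction. {\bf Therefore $f$ has the form (\ref{f}).}

\subsection{End of the proof of Theorem 1}
Now $\theta_f$ is defined, and (\ref{eigen}) and (\ref{all}) give $\Pi(\theta-\theta_f)\xi_x=0$ for all flat sections. By Lemma 4,
$\Pi(\theta-\theta_f)=B'G^*$. Since $G^*\Pi^*=0$, Eq.~(\ref{trivial}) gives
\[
\theta\simeq\theta_f=-c_{-1}\theta^{[2]}+\tfrac12c_0\theta^{[0]}-c_1\theta^{[-2]}
\]
If $\theta_f\simeq0$, then $f(\zeta^4)b_2(\zeta)=0$ for every component, so $f=0$. This proves that the coefficients are unique.
Applied to the imaginary part, it shows that they are real when $\theta$ is real. {\bf Theorem 1 is proved.}

\subsection{Deformations, and the role of the fermions}
The boosts and the overall rescaling remove two of the three coefficients in (\ref{f}). The only continuous invariant left is
$c_0^2/(c_{-1}c_1)$. It equals $4$ for the superstring, and it is the parameter of the deformations of \cite{DMV2,HMS}. So a deformation
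which keeps the equations and the gauge symmetries of the currents, and keeps their bracket local, cannot have a second parameter in
that bracket. This says nothing about the different ways of reconstructing a group-valued field from the currents.

Theorem 1 is false for the bosonic string in $AdS_5\times S^5$. There the construction of Section \ref{sec:three} also works with
$f$ on $so(2,4)$ and $f+1$ on $so(6)$, because tangency to the Virasoro surface and Eq.~(\ref{conormal}) involve only $c_{\pm1}$.
So the sphere part of $\theta^{[0]}$ is projectible by itself. For the superstring this is prevented by the Clifford algebra in (iv),
which forces all sixteen transverse modes to have the same multiplier.

\section{Nonlocal brackets on the light cone}
\label{sec:nonlocal}
The data on a characteristic are $Q=(q,\psi)$. By a pseudodifferential operator we mean a formal series
$\sum_{k\le k_1}B_k\partial_+^k$, where the $B_k$ are even matrices over $\cA$. Eliminating $\dot n$ and $\dot\chi$ brings the linearized
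equations to the form $\partial_-\dot Q=\cM\dot Q$ with a pseudodifferential $\cM$. An operator $\theta$ from covectors to vectors is
{\em conserved} if
\begin{equation}\label{conserved}
\partial_-\theta=\cM\theta+\theta\cM^*
\end{equation}
By (\ref{inverse}), pseudodifferential operators act on the oscillating expressions.

Let $x$ be the oscillating section, and let $\xi^+$ be the covector $\str(x_0\dot A+x_1\dot\psi)$ on the space of $Q$.
For any variation, the differential of the one-form $\str(X\dot L_+(\zeta))d\tau^++\str(X\dot L_-(\zeta))d\tau^-$ is the pairing of $X$
with the linearized curvature. Therefore $\xi^+$ solves the adjoint equation $\partial_-\xi^+=-\cM^*\xi^+$.

Call an oscillating expression {\em balanced} if it is unchanged when $\zeta$ and the odd part of $Y$ change sign together. The components of
$\xi^+$ and $v_x$ are balanced. Those of $\xi^+$ start with $Y_{\bar0}$ and $\zeta^{-1}Y_{\bar1}$, and $(Y_{\bar0},Y_{\bar1})$ are coordinates on
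$V_+$. Also $\partial_+^k=(-i\zeta^{-2})^k$ to the leading order. Solving order by order, we see that every balanced expression is $B\xi^+$
for exactly one pseudodifferential operator $B$.

It follows that (\ref{conserved}) holds if and only if $\theta\xi^+$ solves the linearized equations. By Lemma 5, the conserved operators are
exactly the operators $\Theta_F$ defined by
\[
\Theta_F\,\xi^+=F(\zeta^2)\,v_x
\]
where $F$ is a Laurent series with constant coefficients, and only the $Q$-components of $v_x$ are kept.

It remains to impose the skew-symmetry. The adjoint of a conserved operator is conserved, so $\Theta_F^*=\Theta_{\tilde F}$ for some $\tilde F$.
The coefficients of these operators are polynomial in the right variables, and we can find $\tilde F$ by setting $q=\psi=0$. There $X=Y$,
$\xi^+=(x_0,x_1)$ and $v_x=(\partial_+x_0,-ax_1)$, so
\[
\Theta_F=F\big((i\partial_+)^{-1}\big)\begin{pmatrix}\partial_+&0\\0&-a\end{pmatrix}
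\]
The matrix is skew-symmetric, hence $\tilde F(\zeta^2)=-F(-\zeta^2)$. So $\Theta_F$ is skew-symmetric exactly when $F$ is a series in $\zeta^4$.

The derivation of (\ref{eigen}) applies on the characteristic to $f=1$ and $f=1/w$. It shows that $\theta^{[0]}$ and $\theta^{[2]}$, reduced to the
gauge (\ref{slice}), have $F=2$ and $F=-\zeta^{-4}$. Therefore $Nv_x=-2\zeta^4v_x$, and $N^k\theta^{[0]}$ has $F=2(-2\zeta^4)^k$.
{\bf This proves Theorem 2.} The case $k=1$ is the relation $4\theta^{[-2]}=\theta^{[0]}(\theta^{[2]})^{-1}\theta^{[0]}$ of \cite{M}.

\end{document}
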